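# A mean-value proof of the Graber–Mészáros well-posedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graber and Mészáros showed that, under a scalar monotonicity condition, a class of deterministic mean field games has a unique equilibrium, given by the unique classical solution of a nonlinear transport equation on Wasserstein space. We give a short proof. One application of the mean value theorem yields an identity from which continuity, differentiability and the equation all follow. We also prove uniqueness for the transport equation, which the original proof does not address. For differentiability we use two regularity properties that the original proof uses tacitly. Examples show that the theorem is false without either one.

## 1. Setting and result

### The game

We follow [GM, §§2–3]. Let $L:\mathbb R^d\times\mathbb R^d\to\mathbb R$, $g:\mathbb R^d\times\mathbb R\to\mathbb R$ and $\sigma_0:\mathcal P_2(\mathbb R^d)\to\mathbb R$ be continuous. The range $I$ of $\sigma_0$ is an interval. Put $H(x,p)=\sup_q\{p\cdot q-L(x,q)\}$ and

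$$v(t,x,a)=\min\Big\{\int_0^tL(\gamma_s,\dot\gamma_s)\,ds+g(\gamma_0,a):\ \gamma\in W^{1,1},\ \gamma_t=x\Big\}.\tag{1}$$

As in [GM], minimizers are assumed to exist.

A *Nash equilibrium* at $(t,m)$ is a coupling $\pi$ of $m$ with some $\nu\in\mathcal P_2$ with the following property: for $\pi$-a.e. $(x,y)$, we have $y=\gamma_0$ for a minimizer of (1) with $a=\sigma_0(\nu)$. We call this $a$ the *parameter* of the equilibrium.

The first two assumptions are:

- **(A1)** $H$ is $C^2$ and $D^2H$ is bounded.
- **(A2)** For each $a\in I$, $v(\cdot,\cdot,a)$ is a classical $C^{1,1}_{\rm loc}$ solution of $\partial_tv+H(x,D_xv)=0$ on $[0,T]\times\mathbb R^d$. Moreover $D_xv$ is $K$-Lipschitz in $x$, with $K$ independent of $(t,a)$.

Set $b(t,x,a)=D_pH(x,D_xv(t,x,a))$. Let $\Phi^a_{t\to s}(x)$ be the position at time $s$ of the solution of $\dot\gamma_r=b(r,\gamma_r,a)$ with $\gamma_t=x$. Define

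$$\Sigma(a,t,m)=\sigma_0\big((\Phi^a_{t\to0})_\#m\big).$$

The other two assumptions are:

- **(A3)** $\partial_a\Sigma$ exists, and $\partial_a\Sigma\le c<1$ on $I\times[0,T]\times\mathcal P_2$.
- **(A4)** $\sigma_0$ has a Wasserstein gradient at every point.

Conditions (A1)–(A3) are Assumptions 3.1, 3.2 and 3.4 of [GM]. Condition (A4) is all we retain of their Assumption 3.7 and Remark 3.8 (see Remark 1 below). It is necessary for a solution to be differentiable up to $t=0$. We do not assume that $\sigma_0$ or its gradient is bounded.

### The equation

The transport equation is

$$\partial_tu(t,m)+\int D_mu(t,m)(x)\cdot b\big(t,x,u(t,m)\big)\,dm(x)=0,\qquad u(0,\cdot)=\sigma_0.\tag{TE}$$

Let $\mathbb H=L^2(\Omega;\mathbb R^d)$ over a standard atomless probability space, with norm $\|\cdot\|$. Following Lions, we write $U(X)$ for $U(\operatorname{Law}X)$. As in [GM, §2.1], we use the equivalence of the two definitions of the gradient [GT]: $U$ has a Wasserstein gradient at $m=\operatorname{Law}X$ if and only if it is Fréchet differentiable at $X$, and then $D_XU(X)=D_mU(m)(X)$.

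The left side of (TE) is thus the derivative of $u$ in the direction $(1,b)$. Accordingly, a *solution* is a continuous $u:[0,T]\times\mathcal P_2\to I$ with $u(0,\cdot)=\sigma_0$ such that, for all $0<t<T$ and $X\in\mathbb H$, as $s\to t$,

$$Y_s=X+(s-t)\,b\big(t,X,u(t,X)\big)+o(s-t)\quad\Longrightarrow\quad u(s,Y_s)-u(t,X)=o(s-t).\tag{2}$$

A solution is *classical* if it is Fréchet differentiable on $(0,T)\times\mathbb H$. This includes the case where $D_mu$ exists and $\partial_tu$ is continuous. For differentiable $u$, condition (2) is exactly the equation in (TE), by the chain rule.

**Theorem.** *Assume (A1)–(A4).*

1. *At every $(t,m)\in[0,T]\times\mathcal P_2$ there is exactly one Nash equilibrium. Its parameter $\sigma(t,m)$ is the unique root of $a=\Sigma(a,t,m)$.*
2. *The function $\sigma$ is the unique solution of (TE). In particular, no other function can be a classical solution.*
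3. *Suppose also that*

   **(R1)** *each map $\Phi^a_{t\to0}$ is differentiable, and* **(R2)** *$\partial_a\Sigma$ is continuous.*

   *Then $\sigma$ is differentiable on $[0,T]\times\mathbb H$, so it is the unique classical solution. With $a=\sigma(t,m)$ and $\varphi=\Phi^a_{t\to0}$,*

$$D_m\sigma(t,m)(x)=\frac{D\varphi(x)^{\top}D_m\sigma_0(\varphi_\#m)(\varphi(x))}{1-\partial_a\Sigma(a,t,m)}.\tag{3}$$

### Previous work and what is new

This is the main theorem of Graber and Mészáros [GM, Theorem 3.11], and theirs is the only proof I know. The monotonicity condition is studied further in [GM2]. The $N$-player game and equilibrium selection are studied in [G].

Properties (R1) and (R2) are not listed in the statement in [GM], but its proof uses both. Step 2 there takes $D_x\Phi$ to exist. Steps 3 and 4 pass to limits in the factor $1-\partial_a\Sigma$. Section 4 below shows that the printed statement, read as asserting that $D_m\sigma$ exists, is false if either property is omitted. Thus part 3 is the theorem with its tacit hypotheses made explicit, and parts 1 and 2 hold without them.

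After solving the fixed-point equation, the proof in [GM] proceeds as follows:

- It computes the linear derivative of $\Sigma$ along segments of measures.
- It converts this into a Wasserstein gradient using [CD, Proposition 5.48].
- It proves a Lipschitz estimate for $\sigma$.
- It computes and converts the linear derivative of $\sigma$.
- It obtains $\partial_t\sigma$ by a further interpolation.

Here all of this is replaced by identity (4) and a dominated convergence argument (Steps 2 and 3). No linear derivatives appear, and $\partial_t\sigma$ needs no separate computation. The remaining work covers two points not treated in [GM]: uniqueness for (TE), and existence of the root when $I$ is not closed.

The reduction to a scalar fixed point and the use of the flow property come from [GM]. The mean-value argument is adapted from the classical proof of the scalar implicit function theorem (see [O]). Characteristics obtained from Peano's theorem are a standard tool for continuous solutions of conservation laws (see [ABC]). Restriction of (TE) to empirical measures appears in [GM, §4.1].

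## 2. The single-player problem

The following routine facts involve no measures. Part (a) is part of the setup in [GM]. Part (b) is needed only for the two additional points just mentioned.

**Lemma.** *Assume (A1) and (A2).*

*(a) For $a\in I$, the flow $\Phi^a$ is globally defined and uniformly Lipschitz in $x$. The unique minimizer of (1) is $s\mapsto\Phi^a_{t\to s}(x)$.*

*(b) We have $|\Phi^a_{t\to s}(x)|\le C(1+|x|)$, uniformly for $a$ in bounded subsets of $I$. The field $b$ is jointly continuous on $[0,T]\times\mathbb R^d\times I$.*

*Proof.* (a) The field $b(\cdot,\cdot,a)$ is continuous and uniformly Lipschitz in $x$, which gives the flow. Along any path, with $p_s=D_xv(s,\gamma_s,a)$,

$$\tfrac{d}{ds}v(s,\gamma_s,a)=p_s\cdot\dot\gamma_s-H(\gamma_s,p_s)\le L(\gamma_s,\dot\gamma_s).$$

For a minimizer, equality holds a.e. Then $p_s$ maximizes $p\mapsto p\cdot\dot\gamma_s-H(\gamma_s,p)$, so $\dot\gamma_s=b(s,\gamma_s,a)$.

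(b) Let $q^\varepsilon$ be the vector with entries $(v(t,x+\varepsilon e_i,a)-v(t,x,a))/\varepsilon$. Then $|q^\varepsilon-D_xv|\le K\sqrt d\,\varepsilon$. Since $DH$ grows at most linearly, the Hamilton–Jacobi equation gives $|\partial_tq^1|\le C(1+|q^1|)$ at $x=0$. By Gronwall's lemma and the continuity of $g$, $D_xv(t,0,a)$ is bounded for bounded $a$. The linear growth of $b$, and hence of $\Phi$, follows.

Using the minimizer for each of $a,a'$ as a competitor for the other, we now get

$$|v(t,x,a)-v(t,x,a')|\le\sup_{|y|\le C(1+|x|)}|g(y,a)-g(y,a')|.$$

So $v$ is jointly continuous. Hence so are the $q^\varepsilon$, their uniform limit $D_xv$, and $b$. ∎

## 3. Proof of the theorem

If $I$ is a single point, everything is immediate from Lemma (a). Assume it is not.

### Step 1. The equilibrium

By Lemma (a), the equilibria are exactly the couplings $(\mathrm{id},\Phi^a_{t\to0})_\#m$ where $a\in I$ is a zero of $\rho(a)=a-\Sigma(a,t,m)$. Since $\rho'\ge1-c>0$, there is at most one zero.

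If there is none, then $\rho$ has constant sign. Suppose $\rho<0$; the other case is symmetric. The bound on $\rho'$ then forces $I$ to be bounded above. Fix $a_0\in I$. By Lemma (b), the measures $(\Phi^a_{t\to0})_\#m$ with $a\in I$, $a\ge a_0$, have uniformly integrable second moments. Their closure in $\mathcal P_2$ is therefore compact.

Let $M\in I$ be the maximum of $\sigma_0$ on this closure. Then $M\ge\Sigma(a_0,t,m)>a_0$, and consequently $\Sigma(M,t,m)\le M$. This contradicts $\rho<0$ and proves part 1. Clearly $\sigma(0,\cdot)=\sigma_0$.

### Step 2. The identity

Fix $(t,X)$ and freeze the parameter at $a=\sigma(t,X)$. Put

$$\varphi=\Phi^a_{t\to0},\qquad B=b(t,X,a).$$

Given another point $(s,Y)$, move $Y$ to time $t$ along the frozen flow, and write $\Phi^a_{s\to t}(Y)=X+h$. The flow property gives $\Sigma(a,s,Y)=\sigma_0(\varphi(X+h))$. By the mean value theorem,

$$\sigma(s,Y)=\Sigma\big(\sigma(s,Y),s,Y\big)=\Sigma(a,s,Y)+\theta\,\big(\sigma(s,Y)-a\big),$$

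where $\theta=\partial_a\Sigma(\bar a,s,Y)\le c$ for some $\bar a$ between $a$ and $\sigma(s,Y)$. Subtracting $a=\sigma_0(\varphi(X))$ gives

$$\boxed{\ \sigma(s,Y)-\sigma(t,X)=\frac{\sigma_0(\varphi(X+h))-\sigma_0(\varphi(X))}{1-\theta}.\ }\tag{4}$$

The vector field $(r,Y)\mapsto b(r,Y,a)$ on $\mathbb H$ is uniformly Lipschitz in $Y$, and continuous in $r$ by dominated convergence. Hence, as $(s,Y)\to(t,X)$,

$$h=Y-X+\int_s^tb\big(r,\Phi^a_{s\to r}(Y),a\big)\,dr=Y-X-(s-t)B+o(s-t).\tag{5}$$

Since $\varphi$ is Lipschitz, $\sigma_0$ is differentiable and $1-\theta\ge1-c$, the right side of (4) is $O(\|h\|)$. Therefore $\sigma$ is continuous. For $Y=Y_s$ as in (2), formula (5) gives $h=o(s-t)$. Therefore $\sigma$ is a solution.

### Step 3. Differentiability

In this step only, assume (R1) and (R2). Let $Z\in\mathbb H$ be the gradient of $\sigma_0$ at $\varphi(X)$. Write

$$|\varphi(X+h)-\varphi(X)-D\varphi(X)h|=r_h\,|h|,$$

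with $r_h=0$ where $h=0$. The random variable $r_h$ is bounded by $2\operatorname{Lip}\varphi$. By (R1), it tends to $0$ in probability as $\|h\|\to0$. Cauchy–Schwarz and dominated convergence give

$$\mathbb E\big[|Z|\,r_h|h|\big]\le\|r_hZ\|\,\|h\|=o(\|h\|).$$

The numerator in (4) is therefore

$$\langle Z,\varphi(X+h)-\varphi(X)\rangle+o(\|h\|)=\langle D\varphi(X)^\top Z,h\rangle+o(\|h\|).$$

By (R2) and the continuity of $\sigma$, we have $\theta\to\partial_a\Sigma(a,t,X)$. Put $P=D\varphi(X)^\top Z/(1-\partial_a\Sigma(a,t,X))$. Then (4) and (5) give

$$\sigma(s,Y)-\sigma(t,X)=\big\langle P,\;Y-X-(s-t)B\big\rangle+o\big(|s-t|+\|Y-X\|\big).$$

So $\sigma$ is jointly differentiable, with $D_X\sigma=P$ and $\partial_t\sigma=-\langle P,B\rangle$. These two equalities are (3) and (TE).

### Step 4. Uniqueness

Let $u$ be any solution, let $t>0$, and let $X$ take finitely many values. On the finite-dimensional space of $\mathbb R^d$-valued functions of $X$, consider

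$$\dot Y_s=b\big(s,Y_s,u(s,Y_s)\big),\qquad Y_t=X.$$

The right side is continuous by Lemma (b), so Peano's theorem gives a maximal backward solution. By (2), $s\mapsto u(s,Y_s)$ has derivative zero. It is therefore constantly equal to $a:=u(t,X)$.

It follows that $Y_s=\Phi^a_{t\to s}(X)$. In particular $Y$ stays bounded, so it reaches $s=0$, where

$$a=\sigma_0(Y_0)=\Sigma(a,t,X).$$

By Step 1, $u(t,X)=\sigma(t,X)$. Finitely valued $X$ are dense in $\mathbb H$ and both functions are continuous, so $u=\sigma$. This completes parts 2 and 3. ∎

**Remark 1.** Assumption 3.7 of [GM] provides a jointly continuous function $G=D_y\frac{\delta\sigma_0}{\delta m}$, which their proof also takes to be bounded. Then (A4) follows directly. With $m_\lambda=(1-\lambda)\operatorname{Law}X+\lambda\operatorname{Law}(X+h)$,

$$\sigma_0(X+h)-\sigma_0(X)=\int_0^1\!\!\int_0^1\langle G(m_\lambda,X+rh),h\rangle\,dr\,d\lambda=\langle G(m_0,X),h\rangle+o(\|h\|),$$

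by Cauchy–Schwarz and bounded convergence.

**Remark 2.** Further regularity can be read from (3). If $D_m\sigma_0$ is bounded, so is $D_m\sigma$, as in [GM]. If $D_m\sigma_0$ and $D_x\Phi$ are jointly continuous, so is $D_m\sigma$. Also, Step 3 uses (R1) only $m$-almost everywhere. By Rademacher's theorem, (R1) is therefore unnecessary at absolutely continuous $m$.

## 4. Neither (R1) nor (R2) can be omitted

Take $d=T=1$, $L(x,q)=q^2/2$ and $\sigma_0(m)=\int\sin y\,dm(y)$. This $\sigma_0$ satisfies all the assumptions of [GM]. Let $g(y,a)=\frac14\int_0^yk(z,a)\,dz$, where $k$ is one of

$$k_1(y,a)=|y|,\qquad k_2(y,a)=\frac{ay}{\sqrt{a^2+y^2}}\quad\big(k_2(0,0)=0\big).$$

Both functions vanish at $y=0$ and are $1$-Lipschitz in each variable.

**The assumptions hold.** For $0<t\le1$, the function $y\mapsto(x-y)^2/(2t)+g(y,a)$ is strongly convex. Its minimizer $y=\Phi^a_{t\to0}(x)$ is determined by

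$$x=y+\tfrac t4\,k(y,a).\tag{6}$$

Thus $y$ is locally Lipschitz in $(t,x)$ and $\frac43$-Lipschitz in $x$. Since $D_xv=k(y,a)/4$ and $\partial_tv=-(D_xv)^2/2$, assumption (A2) holds.

For $k_1$, $y$ does not depend on $a$. So (A3) and (R2) hold.

For $k_2$, the function $k_2(\cdot,a)$ is smooth for every $a$, so (R1) holds. If $x=0$, then $y=0$ for all $a$. If $x\ne0$, then $y\ne0$, and differentiating (6) gives $|\partial_ay|\le\frac{1/4}{3/4}=\frac13$. By dominated convergence, (A3) holds with $c=\frac13$.

**Differentiability fails.** At $m=\delta_x$ the equilibrium parameter is $a=\sin y$. As $x\to0$, equation (6) becomes

$$x=y+\kappa t|y|+o(y),$$

with $\kappa=\frac14$ for $k_1$ and $\kappa=\frac1{4\sqrt2}$ for $k_2$. Hence $x\mapsto\sigma(t,\delta_x)=\sin y$ has distinct one-sided derivatives $1/(1\pm\kappa t)$ at $0$.

In both examples, therefore, $\sigma(t,\cdot)$ has no Wasserstein gradient at $\delta_0$ for any $t>0$. By part 2 of the theorem, (TE) has no classical solution.
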